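\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\jJ}{\mathcal{J}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\dep}{\mathsf{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
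\newcommand{\pd}{\partial}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bF}{\bar F}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The first exit of reaction-diffusion equations from the whole\\ domain of attraction: sharp error bounds for small L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a dissipative scalar reaction-diffusion equation perturbed by multiplicative L\'evy noise of intensity $\e$ whose tail is regularly varying with index $-\al$, $\al>0$. H\"ogele proved that the exit time from a reduced, bounded, inward pointing part of a domain of attraction is approximated, in the sense of exponential moments, by the time of the first jump which would lead out of it from the stable state. We treat the whole domain of attraction and show that the two times are \emph{equal} outside an event whose probability we bound explicitly. Under a non-trapping condition the same bound controls all exponential moments of order less than one. For power law tails and jumps transversal to the boundary the error has the exact order $\e^\al$, $\e|\ln\e|$ or $\e$, according as $\al<1$, $\al=1$ or $\al>1$. The results hold in every space dimension and, on an interval, for stable space-time white noise. They use neither the Morse-Smale property nor smoothness of the boundary. Instead we derive from the maximum principle that the boundary repels at an exponential rate.
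\end{abstract}

\noindent\textbf{Keywords:} first exit times; reaction-diffusion equation; regularly varying L\'evy noise; rate of convergence; monotone semiflow; stable space-time white noise.

\medskip
\noindent\textbf{Mathematics Subject Classification:} 60H15; 60G51; 60G52; 35K57; 37C65.

\section{Introduction}

This article is about the time that a reaction-diffusion equation with small heavy-tailed noise needs to leave the domain of attraction of a stable state. We show that with high probability this time is exactly the arrival time of one particular jump of the noise, and we find the order of the exceptional probability.

For Gaussian noise, exit times are exponentially large and belong to Freidlin-Wentzell theory \cite{FW}. Reaction-diffusion equations are treated in \cite{FJL}, and the exit from their whole domain of attraction in \cite{SS}.

For heavy tails the exit times grow polynomially. Imkeller and Pavlyukevich \cite{IP06} split the noise at an $\e$-dependent threshold and showed that the exit is caused by a single large jump from near the stable state. For stable noise on an interval they obtained the exponential law with a relative error $O(\e^\delta)$ for some $\delta>0$. Limit theorems in higher finite dimension are due to Pavlyukevich \cite{Pa11}, to H\"ogele and Pavlyukevich \cite{HP14} and, including truncated dynamics, to Wang and Rhee \cite{WR23,WR26}. Debussche, H\"ogele and Imkeller \cite{DHI11,DHI13} treated reduced domains of attraction of the Chafee-Infante equation with additive noise and $\al<2$.

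The closest earlier work is H\"ogele \cite{H}. It considers Morse-Smale equations in $H^1_0(0,1)$ with multiplicative noise and any $\al>0$, and a subdomain of the domain of attraction with a $C^1$ boundary on which the drift points uniformly inwards. This subdomain is cut off at a large radius, and a boundary layer of width $\e^\gamma$ is removed. Let $\tau$ be the exit time from what remains. Let $\fs$ be the time of the first jump which would leave the subdomain if it started at the stable state, and let $\la_\e$ be the rate of $\fs$. The main theorem of \cite{H} states that for $\theta<1$ and $c>0$ the parameters can be chosen so that
\begin{equation}\label{eq:H}
\EE\exp(\theta\la_\e|\tau-\fs|)\le 1+c\qquad\text{for small }\e .
\end{equation}
We improve this theorem in four respects.

\begin{enumerate}
\item \emph{The domain.} We allow the whole domain of attraction. It is typically unbounded, and its boundary is invariant and contains saddles. No cutoff or boundary layer is needed.
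\item \emph{The approximation.} We prove $\PP(\tau\neq\fs)\le C\eE$ for an explicit quantity $\eE$, and replace $c$ in \eqref{eq:H} by $C\eE$ (Theorem~\ref{thm:main}). For the latter we either assume that the noise cannot trap the process at a saddle or remove a layer of width $O(\e)$. Some such provision is necessary.
\item \emph{Optimality.} We prove a lower bound (Theorem~\ref{thm:lower}). For power law tails it shows that the order $\e^{\al\wedge1}$, with a logarithm at $\al=1$, cannot be improved. This order is attained in the examples.
\item \emph{The scope.} The Morse-Smale property is replaced by linear instability of the equilibria on the boundary. We cover every space dimension and, on an interval, stable space-time white noise. To our knowledge the exit problem has not been treated in these two situations.
\end{enumerate}

The proof has a deterministic and a probabilistic part. It is known that basin boundaries of strongly monotone semiflows are constrained by the order \cite{Hi,Ta}, and that positive perturbations dominate the linearised dynamics \cite{PT}. We turn these ideas into a quantitative statement: a suitable depth of a point inside the domain doubles in bounded time, until the point is close to the stable state. On the probabilistic side we keep the large jump picture and the model $\fs$ of \cite{IP06,H}, but use no fixed threshold. The noise is truncated at each spatial scale separately, which loses only constants, and the compensation formula replaces the sums over large jumps.

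We do not determine the constant in the error. For sign-changing jumps and the unbounded domain we do not evaluate $\eE$ beyond showing that it tends to zero. In one borderline case of our first example the upper and lower bounds differ by a logarithm.

The article is organized as follows. Section~\ref{sec:main} contains the setting, the results and the examples. Section~\ref{sec:geom} proves that the boundary is repelling, and Section~\ref{sec:small} estimates the deviations from the deterministic dynamics. The theorems are proved in Section~\ref{sec:proofs}. Routine estimates and the verification of the examples are in the appendix.

\section{The object of study and the main results}\label{sec:main}

\paragraph{Notation:} Let $O\subset\RR^n$ be a bounded connected domain with smooth boundary. Let $\Delta$ be its Dirichlet Laplacian, $S(t)=e^{t\Delta}$, and let $-\Lambda_0$ be the top eigenvalue of $\Delta$, with eigenfunction $e_1>0$. We write $|\cdot|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(O)$, and $|\cdot|_\infty$ for the supremum norm. The constants $c,C>0$ may change from line to line and never depend on $\e$. The relation $\asymp$ means comparability up to such constants. The state space $(H,\|\cdot\|)$ and the reaction term $f$ are as in one of three settings.
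\begin{enumerate}
\item[(I)] $H=L^2(O)$, and $f$ is a polynomial or globally Lipschitz.
\item[(II)] $O=(0,1)$ and $H=H^1_0$ with $\|x\|^2=|x'|_2^2+b|x|_2^2$. This is the setting of \cite{H}.
\item[(III)] $O=(0,1)$ and $H=H^{-1}$ with $\|x\|^2=\langle(b-\Delta)^{-1}x,x\rangle$, and $f$ is globally Lipschitz.
\end{enumerate}
Here $b$ is a fixed large number. Put $E=L^2(O)$ in (I) and (II), and $E=H$ in (III). Then $H\hookrightarrow E$. We normalise $|e_1|_E=1$.

\subsection{The underlying deterministic dynamics}

\paragraph{The unperturbed PDE:} Let $\Phi^tx$ denote the solution of
\[
\pd_tu=\aA u:=\Delta u+f(u),\qquad u|_{\pd O}=0,\qquad u(0)=x,
\]
and let $\pP$ be the set of equilibria. An equilibrium $\psi$ is \emph{linearly stable} (\emph{unstable}) if the top eigenvalue of $\Delta+f'(\psi)$ is negative (positive). We fix a linearly stable $\phi\in\pP$ with domain of attraction $\dD=\{x\in E:\Phi^tx\to\phi\}$. The exit problem is posed for $D=\dD\cap Q\subseteq H$, under the following hypotheses.

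\begin{enumerate}
\item[(D.1)] \emph{$f\in C^1(\RR)$ and $\limsup_{|r|\to\infty}f'(r)<\Lambda_0$.}
\item[(D.2)] \emph{Every equilibrium in $\pd\dD$ is linearly unstable.}
\item[(D.3)] \emph{Either $Q=H$, or $Q\ni\phi$ is a bounded, open, positively invariant subset of $H$ such that $\dist_H(\Phi^{T_Q}Q,H\setminus Q)\ge c_Q$ for some $T_Q>0$ and $c_Q\in(0,1]$.}
\end{enumerate}
Hypothesis (D.2) holds if all equilibria are hyperbolic, but it also allows continua of equilibria. The main case is $Q=H$. The bounded domains of \cite{H} are invariant and uniformly attracted to $\phi$, and correspond to $Q\subseteq\dD$.

We use the following standard consequences of (D.1); see \cite{He} for the parabolic theory and Appendix~\ref{app:energy} for (F2) and (F3).
\begin{enumerate}
\item[(F1)] $\Phi$ is a continuous order preserving semiflow on $E$ and on $H$. For $x,y\in L^2$ we have $|\Phi^tx-\Phi^ty|\le e^{Ct}S(t)|x-y|$ pointwise. If $x\ge y$ lie in a bounded subset of $L^\infty$, then
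\[
e^{-Ct}S(t)(x-y)\le\Phi^tx-\Phi^ty\le e^{Ct}S(t)(x-y).
\]
In setting (III) this holds for all $x\ge y$ in $E$.
\item[(F2)] $S(1)v\asymp\langle v,e_1\rangle e_1$ for $v\ge0$, and $|\Phi^1x-\Phi^1y|\le C|x-y|_E\,e_1$ pointwise for all $x,y\in E$.
\item[(F3)] $\langle\aA x,x\rangle_H\le C-c\|x\|^2$, and likewise in $E$. Moreover $\langle\aA x-\aA y,x-y\rangle_E\le C|x-y|_E^2$, and the same holds in $H$ on bounded subsets of $H$. So, for bounded $t$, the map $\Phi^t$ is Lipschitz on $E$ and on bounded subsets of $H$.
\item[(F4)] Orbits starting in a bounded subset of $L^\infty$ stay in one. Call a set \emph{regular} if it is positively invariant and compact in $C^1(\bar O)$. The time one image of a bounded subset of $E$ lies in a regular set, and $\pP$ is regular. The energy $\int_O(\frac12|\nabla x|^2-\int_0^xf)$ decreases strictly along nonconstant orbits.
\item[(F5)] $\|\Phi^tx-\phi\|\le C_1e^{-ct}\|x-\phi\|$ for $x$ near $\phi$ in $H$, with some $C_1\ge1$.
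\end{enumerate}

\paragraph{The depth:} Put $a(x)=\min\{1,\dist_E(x,E\setminus\dD)\}$. Call a function $E\to[0,1]$ \emph{admissible} if it is $1$-Lipschitz, vanishes outside $\dD$, and is nondecreasing along orbits. The supremum $\rho$ of all admissible functions is admissible, and $\rho\le a$. The function $\rho$ is an $L^1$ analogue of the quasipotential of \cite{FW}: it bounds from below the total size of any sequence of kicks which leads out of $\dD$.

\begin{prop}\label{prop:geom}
Let (D.1) and (D.2) hold.
\begin{enumerate}
\item[(i)] We have $\{\rho>0\}=\dD$ and $\rho\le\rho\circ\Phi^1\le C\rho$. On bounded subsets of $L^\infty$ we have $\rho\asymp a$, and for $x\in H$ in such a set also $\rho(x)\asymp\min\{1,\dist_H(x,H\setminus\dD)\}$.
\item[(ii)] For every $R$ there are $c,\kappa>0$ such that $\rho(\Phi^tx)\ge c\min\{e^{\kappa t}\rho(x),1\}$ for $t\ge0$ and $|x|_E\le R$.
\item[(iii)] For all $R,\eta>0$ we have $\|\Phi^tx-\phi\|\to0$ uniformly on $\{|x|_E\le R,\ \rho(x)\ge\eta\}$.
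\end{enumerate}
\end{prop}

If $Q=H$, put $\rho_Q=1$. Otherwise put $\rho_Q(x)=\min\{c_Q,\inf_{t\ge0}\dist_H(\Phi^tx,H\setminus Q)\}$. The infimum may be restricted to $t\le T_Q$. Hence $\rho_Q$ is Lipschitz on $H$, nondecreasing along orbits, positive exactly on $Q$, and equal to $c_Q$ on $\Phi^{T_Q}Q$. With the exponent $k$ of (S.1) below, define
\[
\hat\rho=\min\{\rho,\rho_Q\},\qquad w(x)=(1+\|x\|)^k,\qquad \dep(x)=\hat\rho(x)/w(x).
\]
We call $\dep$ the \emph{depth}. It is continuous, and $D=\{\dep>0\}$. Statements (ii) and (iii) also hold for $\hat\rho$.

\subsection{The stochastic reaction-diffusion equation}

Let $L$ be an $H$-valued pure jump L\'evy process with L\'evy measure $\nu$, jump measure $N$ and compensated jump measure $\tilde N$. For a continuous map $G:H\times H\to H$ and $\e\in(0,1]$ we consider
\begin{equation}\label{eq:spde}
dX_t=\aA X_t\,dt+\int_{\|z\|\le1}G(X_{t-},\e z)\tilde N(dt\,dz)+\int_{\|z\|>1}G(X_{t-},\e z)N(dt\,dz),\qquad X_0=x .
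\end{equation}
The proofs do not change if the truncation at $1$ refers to an equivalent norm. We assume throughout that \eqref{eq:spde} has a pathwise unique global c\`adl\`ag variational solution, and that the solutions form a strong Markov family $(\PP_x)_{x\in H}$. For Lipschitz coefficients see \cite{BLZ,H,MR}. It\^o's formula for the squared norms of $H$ and $E$ then applies \cite{GK,GS}.

\subsection{The specific hypotheses and the main results}

Put $\bF(r)=\nu(\|z\|>r\vee1)/\nu(\|z\|>1)$ and $h_\e=\bF(1/\e)$. Let $\xi$ be an auxiliary random variable with $\PP(\xi>r)=\bF(r)$. Write $\nu_\e(\cdot)=\nu(\e^{-1}\cdot)$ and $y(z)=\phi+G(\phi,z)$. The closure and the boundary of $D$ are taken in $H$.

\paragraph{Hypotheses:}
\begin{enumerate}
\item[(S.1)] \emph{$\|G(x,z)\|\le K(1+\|x\|)^k\|z\|$ for some $K>0$ and $k\in(0,1]$.}
\item[(S.2)] \emph{$\nu$ is regularly varying with index $-\al<0$. That is, $\bF$ is regularly varying with this index, and $\nu_\e/h_\e$ converges weakly, outside neighbourhoods of $0$, to a measure $\mu\ne0$.}
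\item[(S.3)] \emph{$\mu\{z:y(z)\notin\bar D\}>0$.}
\item[(S.4)] \emph{$\mu\{z:y(z)\in\pd D\}=0$.}
\item[(S.5)] \emph{For every $\psi\in\pP\cap\pd D$ we have $\mu\{z:\psi+G(\psi,z)\notin\pd D\}=\infty$.}
\end{enumerate}
The first four correspond to those of \cite{H}; see \cite{HL} for (S.2) and its portmanteau theorem. Hypothesis (S.5) says that small jumps can move the process off the boundary at a saddle. It is void if $Q$ is bounded and $Q\subseteq\dD$. By Potter's bounds \cite[Theorem 1.5.6]{BGT},
\begin{equation}\label{eq:potter}
c\,s^{-2\al}\le\bF(sr)/\bF(r)\le Cs^{-\al/2}\qquad(r,s\ge1).
\end{equation}
In particular $\bF(cr)\le C\bF(r)$ for $r\ge0$, and $\sum_{j\ge0}\bF(2^jr)\le C\bF(r)$ for $r\ge1$.

\paragraph{The first exit time result:} Define
\[
\jJ=\{z:y(z)\notin D\},\qquad\la_\e=\nu_\e(\jJ),\qquad\fs=\inf\{t>0:\e(L_t-L_{t-})\in\jJ\}.
\]
Then $\la_\e\fs$ is standard exponential, and $\la_\e\asymp h_\e$ for small $\e$ by (S.3). For $\delta\ge0$ let
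\[
\tau_\delta=\inf\{t\ge0:\dep(X_t)\le\delta\}.
\]
Thus $\tau_0$ is the exit time from $D$ itself. The jumps whose outcome is uncertain at precision $r$ form the open set
\[
\lL(r)=\{z:\ x+G(x,z)\in D\ \text{ and }\ \dep(x'+G(x',z))<r\ \text{ for some }\|x-\phi\|,\|x'-\phi\|\le r\}.
\]
Their relative weight is $\om_\e(r)=\min\{1,\nu_\e(\lL(r))/\la_\e\}$. It is nondecreasing in $r$, and $\om_\e(0)=0$.

\begin{thm}\label{thm:main}
Let (D.1)--(D.3) and (S.1)--(S.3) hold. There are $A,C,M,\delta_0,\e_0>0$ with the following properties. For $\e\le\e_0$, $\delta\in[0,\delta_0]$ and $x\in D$ with $\dep(x)\ge A\delta$, put
\[
\eE=\EE[\om_\e(\e\xi)]+\om_\e(A\delta)+\bF(\dep(x)/\e).
\]
\begin{enumerate}
\item[(i)] For every $r\in(0,\infty]$,
\[
\PP_x\big(\tau_\delta=\tau_0=\fs,\ \|X_{\fs-}-\phi\|\le r\big)\ge1-C\eE-C\bF(r/\e).
\]
\item[(ii)] Under (S.4), $\eE\to0$ whenever $\e\to0$, $\delta\to0$ and $\dep(x)/\e\to\infty$.
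\item[(iii)] Assume (S.4), and assume either (S.5) or $\delta\ge M\e$. For all $\theta\in(0,1)$ and $R>0$ there is $C'$ such that, for small $\e$ and $\|x\|\le R$,
\[
\EE_x\exp\big(\theta\la_\e|\tau_\delta-\fs|\big)\le1+C'\eE,\qquad\text{and hence}\qquad|\la_\e\EE_x\tau_\delta-1|\le C'\eE/\theta .
\]
\end{enumerate}
\end{thm}

Part (i) also locates the exit: it is the jump at time $\fs$, made from a point at distance of order $\e$ from $\phi$. An exit time which lies between two of the times $\tau_\delta$ inherits their bounds. This covers the reduced domain of \cite{H}, whose exit time lies between $\tau_{C\e^\gamma}$ and $\tau_0$.

\paragraph{The optimality result:} Since $\fs$ is memoryless, we have for $\theta\in(0,1)$
\begin{equation}\label{eq:memory}
\EE_x\big[e^{\theta\la_\e(\fs-\tau_\delta)};\tau_\delta<\fs\big]=\PP_x(\tau_\delta<\fs)/(1-\theta).
\end{equation}
So a lower bound for $\PP_x(\tau_0<\fs)$ bounds the errors in both (i) and (iii) from below. It also shows that the moment in (iii) is infinite for $\theta=1$.

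\begin{thm}\label{thm:lower}
Let (D.1)--(D.3) and (S.1)--(S.3) hold, and let $G(x,z)=g(x)z$ with $g:H\to(0,\infty)$ locally Lipschitz. Assume that the support of $\mu$ contains nonzero elements $v_+\ge0$ and $v_-\le0$. If $\dD$ is an increasing set, $v_-$ suffices. For every $R$ there are $c,r_1>0$ such that, for each $x\in D$ and all small $\e$,
\[
\PP_x(\tau_0<\fs)\ge\frac c{\la_\e}\int_{\zZ}\bF\big(a(y(z))/\e\big)\,\nu_\e(dz),\qquad\zZ=\{z:\|z\|\le R,\ y(z)\in D,\ a(y(z))\le r_1\}.
\]
\end{thm}

We call $\nu$ a \emph{power law} if on $\{\|z\|>1\}$ it agrees with a nonzero measure of the form
\[
\mu_0=\int\Sigma(dv)\int_0^\infty\delta_{sv}\,s^{-1-\al}ds .
\]
Then $\bF(r)=r^{-\al}$ for $r\ge1$, and $\mu$ is a multiple of $\mu_0$. All $\al$-stable L\'evy measures are power laws. Put
\[
\fr_\e=\e^\al\quad(\al<1),\qquad\fr_\e=\e|\ln\e|\quad(\al=1),\qquad\fr_\e=\e\quad(\al>1).
\]

\begin{cor}\label{cor:rate}
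Let $\nu$ be a power law and fix $x\in D$.
\begin{enumerate}
\item[(a)] If $\om_\e(r)\le Cr^\beta$ and $\delta=O(\e)$, then $\eE\le C\e^{\al\wedge\beta}$, with an extra factor $|\ln\e|$ if $\al=\beta$. For $\beta=1$ this reads $\eE\le C\fr_\e$.
\item[(b)] Under the hypotheses of Theorem~\ref{thm:lower} with $Q=H$, we have $\PP_x(\tau_0<\fs)\ge c\,\fr_\e$ for small $\e$.
\end{enumerate}
\end{cor}

\subsection{Examples}

On $(0,1)$, Hypothesis (D.2) holds for the Chafee-Infante term $f(r)=a_0(r-r^3)$ and for $f(r)=a_0\tanh r$, for every $a_0>\pi^2$, including the bifurcation values. Indeed, $0$ is linearly unstable, and the two equilibria of one sign are linearly stable because $f'(r)<f(r)/r$. If $\psi\in\pP$ changes sign, then $\psi'$ solves the linearised equation and has two interior zeros, so $\psi$ is linearly unstable.

In the first two examples $G(x,z)=g(x)z$ with a Lipschitz function $0\le g\le Kw$. They are verified in Appendix~\ref{app:ex}.

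\subsubsection{The whole domain of attraction, and space-time white noise}\label{ex:1}

Let (D.1) and (D.2) hold, and let $Q=H$, $\dD\ne E$ and $g>0$. Let $\nu$ be a power law of one of two kinds.
\begin{enumerate}
\item[(a)] In any setting, $\Sigma$ is finite, symmetric and carried by $\{v:\|v\|\le C,\ ce_1\le\pm v\le C\}$.
\item[(b)] In setting (III), $\al<2$ and $\nu$ is the image of $d\zeta\,|m|^{-1-\al}dm$ under $(\zeta,m)\mapsto m\delta_\zeta$. This is symmetric $\al$-stable space-time white noise.
\end{enumerate}
Then (S.1)--(S.5) hold automatically, and $\om_\e(r)\le C(r+r^{\al/k})$. Suppose that $k<1$ or $\al\ge1$; this includes additive noise. Then for each $x\in D$ and $\theta\in(0,1)$ the exit time from the whole domain of attraction satisfies
\begin{equation}\label{eq:sharp}
\PP_x(\tau_0\ne\fs)\ \asymp\ \EE_xe^{\theta\la_\e|\tau_0-\fs|}-1\ \asymp\ \fr_\e\qquad(\e\to0).
\end{equation}
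For $k=1$ and $\al<1$ our upper bound has an extra factor $|\ln\e|$. For additive white noise we obtain in particular
\[
\EE_x\tau_0=\frac{\al\,(1+O(\fr_\e))}{\e^\al\int_0^1\big(m_+(\zeta)^{-\al}+m_-(\zeta)^{-\al}\big)d\zeta},\qquad m_\pm(\zeta)=\sup\{m:\phi\pm m\delta_\zeta\in\dD\}.
\]
White noise requires some growth restriction on $f$: for cubic absorption the unperturbed equation has no solution with a Dirac initial datum \cite{BF}.

The order $\fr_\e$ is sharp for the mean as well. In (a), take additive noise and a compound Poisson process with jumps in $\{\|z\|>1\}$, and drop the positive directions from $\Sigma$. Let $\dD$ be increasing, as it is for the positive Chafee-Infante state. Started at $\phi$, the process stays below $\phi$, so $\tau_0\le\fs$. Hence $1-\la_\e\EE_\phi\tau_0=\PP_\phi(\tau_0<\fs)\asymp\fr_\e$.

\subsubsection{Nondegenerate stable noise and a large ball}\label{ex:2}

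In setting (II), let (D.1) and (D.2) hold, let $Q$ be a large open ball around $0$, and let $g(\phi)>0$. This includes the coefficient $g(x)=|x'|_2$ of \cite{H} for the Chafee-Infante equation. Let $\al<2$ and $\nu=\int_0^\infty\mathcal N(0,s\Gamma)s^{-1-\al/2}ds$, where the trace class covariance $\Gamma$ has $e_1$ as an eigenvector with positive eigenvalue. Then (S.1)--(S.4) hold and $\om_\e(r)\le Cr$. So for fixed $x$ the errors in Theorem~\ref{thm:main} are $O(\fr_\e)$ with $\delta=M\e$. If $g>0$, then (S.5) holds and $\delta=0$ is allowed.

\subsubsection{Two limitations}

\emph{Regular variation alone gives no rate.} Take $Q=H$, $\dD\ne E$ and additive noise. Let $s_{j+1}=(1+\eta(s_j))s_j$, where $\eta>0$ decreases to $0$ arbitrarily slowly. Let $\nu$ have atoms of mass $s_j^{-\al}-s_{j+1}^{-\al}$ at $\pm s_je_1$. For one choice of sign the ray $\phi\pm se_1$ leaves $\dD$ at some $s^*<\infty$. Along $\e_j=s^*/(s_j+1)$, Theorem~\ref{thm:lower} gives $\PP_\phi(\tau_0<\fs)\ge c\,\eta(s_j)$.

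\emph{For $\delta=0$, Hypothesis (S.5) cannot be dropped from (iii).} Take the Chafee-Infante equation in setting (II), with $\phi>0$ and $Q=H$. Let $\nu$ be the symmetric power law on $\RR e_1$ restricted to $\{\|z\|>1\}$. Let $G(x,z)=\chi(x)q(\langle z,e_1\rangle)x$. Here $\chi:H\to[0,1]$ is Lipschitz with bounded support, $\chi(\phi)=1$, and $\chi=0$ near $0$. The function $q$ is bounded and Lipschitz, $q(0)=0$, and $1+q(s)$ has the sign of $1+s$ and equals $e^{-1/(1+s)}$ for $s$ slightly above $-1$. Then (S.1)--(S.4) hold. For such $s$, a first jump $se_1$ leads from $\phi$ to $e^{-1/(1+s)}\phi$. The process then stays in $\dD\cap\{\chi=0\}$ for a time at least $c/(1+s)-C$. Integrating over $s$ gives $\EE_\phi\tau_0=\infty$ for all small $\e$.

\section{Exponential repulsion from the boundary}\label{sec:geom}

This section proves Proposition~\ref{prop:geom}. The set $\dD$ is open. It is \emph{order convex}: if $x\le y\le x'$ and $x,x'\in\dD$, then $y\in\dD$. The sets $\dD$, $E\setminus\dD$ and $\pd\dD$ are positively invariant. The first lemma converts order into distance.

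\begin{lem}\label{lem:sandwich}
Let $R>0$, and let $v_+\ge0\ge v_-$ be nonzero elements of $E$. There is $c>0$ with the following property. Suppose that $|y|_\infty\le R$ and $0<r\le1$, and that there are points
\[
y_+\ge y+rv_+,\qquad y_-\le y+rv_-\qquad\text{with}\qquad\dist_E(y_\pm,\dD)\le cr .
\]
Then $a(y)\ge cr$.
\end{lem}

\begin{proof}
In settings (I) and (II) we may assume, by truncation, that $v_\pm$ are bounded. By (F1) and (F2), $\pm(\Phi^1y_\pm-\Phi^1y)\ge c_1re_1$ for some $c_1>0$. Choose $y'_\pm\in\dD$ within distance $2cr$ of $y_\pm$, and let $|y'-y|_E\le cr$. If $c$ is small, (F2) gives $\Phi^1y'_-\le\Phi^1y'\le\Phi^1y'_+$. So $\Phi^1y'\in\dD$, and hence $y'\in\dD$.
\end{proof}

We apply the lemma with $v_\pm=\pm e_1$, $y=\Phi^tx$ and $y_\pm=\Phi^t(x\pm re_1)$. By (F1) we obtain, for $x$ in a bounded subset of $L^\infty$ and $r\le1$,
\begin{equation}\label{eq:order}
x\pm re_1\in\dD\quad\Longrightarrow\quad a(\Phi^tx)\ge c_Tr\qquad(0\le t\le T).
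\end{equation}
In particular $a(\Phi^tx)\ge c_Ta(x)$ for $t\le T$.

\begin{lem}\label{lem:repel}
Let $\kK$ be regular. There are $c,\kappa>0$ such that $a(\Phi^tx)\ge c\min\{e^{\kappa t}a(x),1\}$ for $x\in\kK$ and $t\ge0$. For every $\eta>0$ the set $\kK_\eta=\{x\in\kK:a(x)\ge\eta\}$ is uniformly attracted to $\phi$.
\end{lem}

\begin{proof}
On a regular set the topologies of $E$, $H$, $L^\infty$ and $C^1$ coincide. We first record a consequence of (F4). Let $T>0$ and let $U$ be an open neighbourhood of $\pP\cap\kK$ in $\kK$. On the compact set $\kK\setminus U$ the energy drops by a fixed amount in time $T$. Hence
\begin{equation}\label{eq:transit}
\sup_{x\in\kK}\#\{j\ge0:\Phi^{jT}x\notin U\}<\infty,\qquad\sup_{x\in\kK}\int_0^\infty\ind\{\Phi^tx\notin U\}\,dt<\infty .
\end{equation}

\textbf{Step 1: Linear growth on the boundary.} For $y\in\kK$ let $U_y(t)$ be the solution operator of $\pd_tv=\Delta v+f'(\Phi^ty)v$. It preserves positivity. Changing the potential by at most $\eta$ changes positive solutions by a factor between $e^{-\eta t}$ and $e^{\eta t}$.

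By (D.2) and compactness, the top eigenvalues at the points $\psi\in\pP\cap\kK\cap\pd\dD$ are at least some $\kappa_0>0$. The corresponding eigenfunctions, normalised by $\langle e_\psi,e_1\rangle=1$, satisfy $e_\psi\asymp S(1)e_\psi\asymp e_1$ uniformly in $\psi$. So there is $T_1$ with $U_\psi(T_1)e_1\ge3e_1$ for all these $\psi$. It follows that $U_y(T_1)e_1\ge2e_1$ for $y$ in a neighbourhood of them, while $U_y(T_1)e_1\ge ce_1$ on all of $\kK$. Applying \eqref{eq:transit} to the regular set $\kK\cap\pd\dD$ gives
\[
U_y(jT_1)e_1\ge c\,2^je_1\qquad(y\in\kK\cap\pd\dD,\ j\ge0).
\]

\textbf{Step 2: Doubling near the boundary.} Given $A_0$, choose $T=jT_1$ with $U_y(T)e_1\ge2A_0e_1$ on $\kK\cap\pd\dD$. Let $x\in\kK\cap\dD$ and $r=a(x)/2$, so that $x\pm re_1\in\dD$. By compactness, if $a(x)$ is small then $x$ is close in $L^\infty$ to some $y\in\kK\cap\pd\dD$. The functions $\pm(\Phi^t(x\pm re_1)-\Phi^tx)$ start at $re_1$. They solve linear equations whose potentials are uniformly close to $f'(\Phi^ty)$ on $[0,T]$. So at time $T$ they are at least $A_0re_1$, once $a(x)$ is small enough. Lemma~\ref{lem:sandwich} gives $a(\Phi^Tx)\ge cA_0r$, where $c$ depends only on $\kK$. With $A_0=4/c$ we obtain $\eta>0$ such that
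\[
a(\Phi^Tx)\ge2a(x)\qquad\text{for }x\in\kK\text{ with }a(x)<\eta .
\]

\textbf{Step 3: Conclusion.} Each $\kK_\eta$ is a compact subset of $\dD$. By (F5) it is uniformly attracted to $\phi$, and so $a$ is bounded below on the orbits which start in it. Along the points $\Phi^{jT}x$ the function $a$ doubles until $\kK_\eta$ is reached. Between these times we use \eqref{eq:order}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geom}]
A small multiple of $\rho\circ\Phi^1$ is admissible, so $\rho\le\rho\circ\Phi^1\le C\rho$.

Let $R$ be so large that $|\Phi^tx|_E$ decreases as long as it exceeds $R-1$. Let $\kK$ be a regular set containing the time one image of $\{|x|_E\le R\}$, and let $c_2\le1$ be its constant in Lemma~\ref{lem:repel}. The function
\[
\tilde\rho(x)=\min\Big\{\inf_{t\ge0}a(\Phi^tx),\ c_2,\ (R-|x|_E)^+\Big\}
\]
is nondecreasing along orbits and vanishes outside $\dD$. By Lemma~\ref{lem:repel}, applied to $\Phi^1x$, the infimum may be restricted to a bounded time interval which does not depend on $x$. So $\tilde\rho$ is Lipschitz on $E$, and $\rho\ge c\tilde\rho$.

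As $R$ is arbitrary, $\rho>0$ on $\dD$. By \eqref{eq:order}, $\rho\ge ca$ on bounded subsets of $L^\infty$. The comparison with $\dist_H$ follows from $H\hookrightarrow E$ and from \eqref{eq:order} with $t=0$. This proves (i).

For $|x|_E\le R$ we have $\Phi^1x\in\kK$ and $a(\Phi^1x)\ge\rho(x)$. Since $\rho\asymp a$ on $\kK$, Lemma~\ref{lem:repel} gives (ii) and (iii).
\end{proof}

\section{Polynomially small deviations at every scale}\label{sec:small}

\paragraph{Preliminaries and notation:} From now on (D.1)--(D.3) and (S.1)--(S.3) hold and $\e$ is small. We write $\la=\la_\e$, $h=h_\e$ and $\om=\om_\e$. Fix $r_0\le1/(1+C_1)$ so small that (F5) holds and $\dep>r_0$ on $\{\|x-\phi\|\le2r_0\}$. By (S.1) there is $z_0>0$ with
\begin{equation}\label{eq:z0}
\jJ\cup\lL(r_0)\subseteq\{\|z\|>z_0\}.\qquad\text{Hence}\quad\nu_\e(\lL(r))\le C\la\,\om(r)\quad\text{for }r\le r_0 .
\end{equation}
Put
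\[
B=\Big\{\|x-\phi\|\le\frac{r_0}{4C_1}\Big\},\quad\si_B=\inf\{t:X_t\in B\},\quad\si=\inf\{t:\|X_t-\phi\|>r_0\},\quad\si^*=\si\wedge\fs .
\]

\subsection{Bounded time intervals}

\begin{lem}\label{lem:scalar}
Let $T,\eta>0$. There is $C$ with the following property. If $\Theta\ge1$ and $J$ is a real predictable function with $|J(t,z)|\le\|z\|$, then
\[
\PP\Big(\sup_{t\le T}\Big|\int_0^t\!\!\int_{\|z\|\le1}J\,d\tilde N+\int_0^t\!\!\int_{1<\|z\|\le\Theta}J\,dN\Big|>\eta\Theta\Big)\le C\bF(\Theta).
\]
\end{lem}
\noindent The proof is in Appendix~\ref{app:scalar}.

\begin{prop}\label{prop:step}
There are $C_0,c_0>0$ such that for all $T,\eta,R>0$ there is $C$ with the following property. For $x\in H$ and $r\in(0,1]$, outside an event of $\PP_x$-probability at most $C\bF(r/\e)$, we have $\fs>T$ and, for all $t\le T$,
\begin{enumerate}
\item[(a)] $\|X_t\|\le C_0(1+e^{-c_0t}\|x\|)+\eta\|x\|$,
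\item[(b)] $|X_t-\Phi^tx|_E\le r\,w(x)$,
\item[(c)] $\|X_t-\Phi^tx\|\le r$, provided $\|x\|\le R$.
\end{enumerate}
\end{prop}

\begin{proof}
First, $\PP(\fs\le T)\le\la T\le C\bF(r/\e)$.

\textbf{Step 1: An energy estimate.} Let $Z_t$ be $X_t$ or $X_t-\Phi^tx$, and let $|\cdot|$ be the norm of $H$ or of $E$. Suppose that, before a stopping time $\varsigma$, we have $|Z|\le\ell$ and $|G(X,z)|\le\beta\|z\|$. Suppose also that the inner product of $Z$ with its drift is then at most $\gamma|Z|^2+\gamma'$. Put $\Theta=\ell/(\beta\e)$. We claim that for every $\eta'>0$, outside an event of probability $C\bF(\Theta)$,
\begin{equation}\label{eq:energy}
e^{-2\gamma t}|Z_t|^2\le|Z_0|^2+2\gamma'\int_0^te^{-2\gamma s}ds+\eta'\ell^2\qquad(t\le T\wedge\varsigma),
\end{equation}
where $C$ depends only on $T$, $\gamma$, $\eta'$ and $\nu$.

For bounded $\Theta$ this is trivial, so let $\Theta$ be large. Jumps with $\|z\|>\Theta$ occur before $T$ with probability at most $C\bF(\Theta)$. Any other jump changes $|Z|^2$ by at most
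\[
2\ell\beta\e\|z\|+(\beta\e\|z\|)^2\le3\ell^2\|z\|/\Theta .
\]
The It\^o correction is $\int_{\|z\|\le1}|G(X,\e z)|^2\nu(dz)\le C\ell^2/\Theta^2$. So \eqref{eq:energy} follows from It\^o's formula for $e^{-2\gamma t}|Z_t|^2$ and Lemma~\ref{lem:scalar}.

\textbf{Step 2: Three applications.} Each time, $\varsigma$ is the first time at which $|Z|>\ell$, and the drift bound comes from (F3). For small $\eta'$ the inequality \eqref{eq:energy} gives $|Z|<\ell$ up to and including the time $T\wedge\varsigma$, so that $\varsigma>T$.

For (a) take $Z=X$ in $H$, $\gamma=-c_0$ and $\ell=C_2(1+\|x\|)$ with a large constant $C_2$. Then we may take $\beta=C\ell$, so $\Theta\asymp1/\e$, and \eqref{eq:energy} gives (a).

For (b) take $Z=X-\Phi x$ in $E$, $\gamma'=0$ and $\ell=rw(x)$, and stop also when $\|X\|>C_2(1+\|x\|)$. The proof of (a) excludes this additional stop. Now $\beta=Cw(x)$ and $\Theta\asymp r/\e$.

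For (c) take $Z=X-\Phi x$ in $H$, $\gamma'=0$ and $\ell=r$. Before $\varsigma$ the process stays in a bounded set, and again $\Theta\asymp r/\e$.
\end{proof}

\subsection{Return to the stable state and occupation near it}

\begin{prop}\label{prop:return}
There are $A,C$ such that for $x\in D$, outside an event of $\PP_x$-probability at most $C\bF(\dep(x)/\e)$,
\[
\si_B\le C(1+|\ln\dep(x)|),\qquad\si_B<\fs,\qquad\dep(X_t)>\dep(x)/A\quad\text{for }t\le\si_B .
\]
\end{prop}

\begin{proof}
We may assume $\dep(x)\ge\e$. Let $\beta=4^{-1/k}$ and $R_1=2(1+C_0)/\beta$. We apply Proposition~\ref{prop:step} with $\eta=\beta/4$, a large $T$, and $r$ a small multiple of $\dep(x)$. The radius $R$ is at least $R_1$, and large enough to contain $Q$ if $Q$ is bounded.

Consider the good event. By (b) if $Q=H$, and by (c) if $Q$ is bounded,
\[
\hat\rho(X_t)\ge\hat\rho(\Phi^tx)-\hat\rho(x)/2\ge\hat\rho(\Phi^tx)/2\qquad(t\le T).
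\]
By (a), $w(X_t)\le Cw(x)$, so $\dep(X_t)\ge c\,\dep(x)$ for $t\le T$. If $C_0e^{-c_0T}\le\beta/4$, then (a) also gives $1+\|X_T\|\le\beta\max\{1+\|x\|,R_1\}$, that is,
\[
w(X_T)\le\tfrac14\max\{w(x),R_1^k\}.
\]
Let $c_3$ be the constant of Proposition~\ref{prop:geom}(ii) for $\hat\rho$ on the ball of radius $R_1$. There are three cases.
\begin{itemize}
\item If $1+\|x\|\ge R_1$, then $\dep(X_T)\ge(\hat\rho(x)/2)/(w(x)/4)=2\dep(x)$.
\item If $1+\|x\|<R_1$ and $\hat\rho(x)\le c_3R_1^{-k}$, then $\hat\rho(\Phi^Tx)\ge R_1^k\hat\rho(x)$ for large $T$. Hence $\dep(X_T)\ge2\hat\rho(x)\ge2\dep(x)$.
\item If $1+\|x\|<R_1$ and $\hat\rho(x)>c_3R_1^{-k}$, then $X_T\in B$ for large $T$, by Proposition~\ref{prop:geom}(iii) and (c).
\end{itemize}
We iterate by the Markov property. Since $\dep\le1$, the set $B$ is reached after at most $1+\log_2(1/\dep(x))$ steps. The total failure probability is at most $C\sum_j\bF(2^j\dep(x)/\e)\le C\bF(\dep(x)/\e)$.
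\end{proof}

\begin{prop}\label{prop:occ}
Uniformly in $x\in B$ we have $\PP_x(\fs\le\si)=\la\EE_x\si^*\ge c$, and
\begin{equation}\label{eq:occ}
\la\,\EE_x\int_0^{\si^*}\ind\{\|X_t-\phi\|>r\}\,dt\le C\bF(r/\e)\qquad(r\ge0).
\end{equation}
\end{prop}

\begin{proof}
The identity is the compensation formula. Fix $T$ so that the factor in (F5) is at most $1/4$ at time $T$. By Proposition~\ref{prop:step}(c) with $r=r_0/(8C_1)$, a process started in $B$ has $\si^*>T$ and $X_T\in B$ with probability at least $1-Ch$. So $\PP_x(\si^*>jT)\ge(1-Ch)^j$, and $\EE_x\si^*\ge c/h$.

Since $\la\EE_x\si^*\le1$, it suffices to prove \eqref{eq:occ} for $\e\le r\le r_0$. Put
\[
Y_j=\sup\big\{\|X_{jT+t}-\Phi^tX_{jT}\|:\ 0\le t\le T,\ jT+t<\si^*\big\},
\]
with $Y_j=0$ if $\si^*\le jT$. Then $Y_j\le1$, and Proposition~\ref{prop:step}(c) gives $\PP_x(Y_j>s)\le C\bF(s/\e)\PP_x(\si^*>jT)$ for all $s>0$. Iterating (F5), we find for $t\in[jT,(j+1)T)$ with $t<\si^*$ that
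\[
\|X_t-\phi\|\le4C_1\Big(4^{-j}+\sum_{i=0}^j4^{-i}Y_{j-i}\Big).
\]
If the left side exceeds $r$, then either $4^{-j}>r/(8C_1)$, or $Y_{j-i}>2^ir/(16C_1)$ for some $i$. We sum over $j$ and use $\sum_j\PP_x(\si^*>jT)\le C/\la$. This bounds the left side of \eqref{eq:occ} by
\[
C\la(1+|\ln r|)+C\sum_{i\ge0}\bF(c\,2^ir/\e).
\]
By \eqref{eq:potter} we have $\la\le Cr^{\al/2}\bF(r/\e)$, and the sum is at most $C\bF(r/\e)$.
\end{proof}

\section{The large jumps dynamics}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}(i) and (ii)}

Let $A$ be the constant of Proposition~\ref{prop:return} and $\delta_0=r_0/(A+1)$. Put
\[
m(x)=\PP_x\big(\tau_\delta<\fs,\ \text{ or }X_\fs\in D,\ \text{ or }\|X_{\fs-}-\phi\|>r\big),\qquad m^*=\sup_Bm .
\]
Outside this event $\fs\le\tau_\delta\le\tau_0\le\fs$, so it suffices to bound $m$. By Proposition~\ref{prop:return} and the strong Markov property,
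\begin{equation}\label{eq:m}
m(y)\le m^*+C\bF(\dep(y)/\e)+\ind\{\dep(y)<A\delta\}\qquad(y\in H).
\end{equation}
For $y\notin D$ this is trivial, because $\bF(0)=1$. It remains to bound $m^*$. Let $x\in B$ and $\eE_0=\EE[\om(\e\xi)]+h$. The tail bound \eqref{eq:occ} extends to nondecreasing functions which vanish at $0$, so
\begin{equation}\label{eq:occ2}
\la\,\EE_x\int_0^{\si^*}\om(\|X_t-\phi\|)\,dt\le C\eE_0 .
\end{equation}

\textbf{Step 1: The event $\fs\le\si$.} Here $\tau_\delta\ge\fs$. If $X_\fs\in D$, then the jump of $\e L$ at time $\fs$ lies in $\lL(\|X_{\fs-}-\phi\|)$, as we see by taking $x'=\phi$ in the definition of $\lL$. The compensation formula, \eqref{eq:z0} and \eqref{eq:occ2} give $\PP_x(\fs\le\si,X_\fs\in D)\le C\eE_0$. In the same way \eqref{eq:occ} gives $\PP_x(\fs\le\si,\|X_{\fs-}-\phi\|>r)\le C\bF(r/\e)$.

\textbf{Step 2: The event $\si<\fs$.} Let $s\le r_0$ and suppose that $\dep(X_\si)<s$. Then the process jumps at time $\si$. The jump $z$ of $\e L$ is not in $\jJ$, so $y(z)\in D$, and therefore $z\in\lL(s\vee\|X_{\si-}-\phi\|)$. As in Step~1,
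\[
\PP_x(\si<\fs,\ \dep(X_\si)<s)\le C\la\,\EE_x\int_0^{\si^*}\big(\om(s)+\om(\|X_t-\phi\|)\big)dt\le C(\om(s)+\eE_0).
\]
We use this with $s=A\delta$. We also use it with $s=\e\xi$, where $\xi$ is independent of $X$, noting that $\PP(\e\xi>r_0)\le Ch$ and $\bF(\dep/\e)=\PP(\dep<\e\xi)$. Together with \eqref{eq:m} this gives
\[
\EE_x[m(X_\si);\si<\fs]\le m^*\,\PP_x(\si<\fs)+C(\eE_0+\om(A\delta)).
\]

\textbf{Step 3: Conclusion.} By the strong Markov property at $\si$ and Proposition~\ref{prop:occ},
\[
m^*\le(1-c)m^*+C\big(\eE_0+\om(A\delta)+\bF(r/\e)\big).
\]
We solve for $m^*$ and insert the result into \eqref{eq:m}. Since $h\le\bF(\dep(x)/\e)$, this proves (i).

For $A\delta\le s\le r_0$ we have $\eE\le2\om(s)+\bF(s/\e)+\bF(\dep(x)/\e)$. By the portmanteau theorem, $\limsup_{\e\to0}\om_\e(s)\le C\mu(\overline{\lL(s)})$. As $G$ and $\dep$ are continuous, a point $z\in\bigcap_s\overline{\lL(s)}$ satisfies $y(z)\in\bar D$ and $\dep(y(z))=0$, so that $y(z)\in\pd D$. Hence (S.4) gives $\mu(\overline{\lL(s)})\to0$ as $s\to0$, which proves (ii). \qed

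\subsection{Proof of Theorem~\ref{thm:main}(iii)}

Fix $0<p<\al\wedge1$ and put $V(x)=(1+\|x\|^2)^{p/2}$. In Appendix~\ref{app:lyap} we check that
\begin{equation}\label{eq:lyap}
\EE_xV(X_t)\le e^{-ct}V(x)+C,\qquad\EE_xV(X_\fs)\le C(1+hV(x)).
\end{equation}
Choose $M$ so large that the failure probability in Proposition~\ref{prop:return} is at most $1/2$ when $\dep(x)\ge M\e$. Let $\tau=\tau_0$ if (S.5) holds, and $\tau=\tau_{M\e}$ otherwise. In both cases $\tau_\delta\le\tau\le\tau_0$.

\textbf{Step 1: The process is not trapped.} We claim that for every $s>0$,
\begin{equation}\label{eq:notrap}
\sup_{hV(y)\le2}\PP_y(\tau\wedge\si_B>s/\la)\to0\qquad(\e\to0).
\end{equation}
For $\tau=\tau_{M\e}$, Proposition~\ref{prop:return} and the Markov property give $\PP_y(\tau\wedge\si_B>Cj|\ln\e|)\le2^{-j}$. This suffices, since $\la|\ln\e|\to0$.

Now assume (S.5) and fix a large number $n_0$. For $\psi\in\pP\cap\pd D$ there is a compact set of jumps $z$, of $\mu$-mass greater than $n_0$, on which $\psi+G(\psi,z)\notin\pd D$. For small $\eta$ these points lie in the interior of
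\[
\gG=(H\setminus D)\cup\{\dep\ge\eta\}.
\]
By continuity the same holds for a neighbourhood of $\psi$ and an open neighbourhood of this set of jumps. The other equilibria lie themselves in the interior of $\gG$ for small $\eta$. Since $\pP$ is compact, we obtain $\eta>0$ and an open set $U\supseteq\pP$ such that, for small $\e$, the jump rate from each point of $U\setminus\gG$ into $\gG$ is at least $n_0h$. Let $\si_\gG$ be the entrance time of $\gG$. The compensation formula gives $\EE_y\int_0^{\si_\gG}\ind_U(X_t)dt\le1/(n_0h)$. With $t_\e=s/(2\la)$ it follows that
\begin{equation}\label{eq:G}
\PP_y(\si_\gG>t_\e)\le\frac C{n_0s}+\frac1{t_\e}\EE_y\int_0^{t_\e}\ind\{X_t\notin U\}\,dt .
\end{equation}

The last term tends to $0$ uniformly in $y$. To see this, discard an initial time $C|\ln h|=o(t_\e)$. Afterwards \eqref{eq:lyap} gives $\PP_y(\|X_t\|>R)\le CR^{-p}$. Let $U'\supseteq\pP$ be an open set at positive distance from $H\setminus U$. By \eqref{eq:transit}, deterministic orbits from $\{\|x\|\le R\}$ spend at most a time $T_R$ outside $U'$. Cut the time axis into intervals of length $T$ and apply Proposition~\ref{prop:step}(c) on each. This bounds the term by $CR^{-p}+T_R/T+o(1)$. Now let $T\to\infty$ and then $R\to\infty$.

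From a point of $\gG\cap D$ the process reaches $B$ in bounded time with probability $1-o(1)$, by Proposition~\ref{prop:return}. As $n_0$ is arbitrary, \eqref{eq:G} proves \eqref{eq:notrap}.

\textbf{Step 2: Exponential moments of $\tau$.} Put $W=1+hV$. By (i) and (ii), $\sup_{x\in B}\PP_x(\tau>t/\la)\le e^{-t}+o(1)$. Combining this with \eqref{eq:notrap} for small $s$ gives $\PP_y(\tau>1/\la)\le e^{-1}+o(1)$, uniformly on $\{hV\le2\}$. If $hV(y)>2$, then trivially $\PP_y(\tau>1/\la)\le W(y)/3$. By \eqref{eq:lyap}, $h\,\EE_yV(X_{1/\la})=o(1)W(y)$. Hence, uniformly in $y\in H$,
\[
\EE_y\big[W(X_{1/\la});\tau>1/\la\big]\le(e^{-1}+o(1))W(y).
\]
For small $\e$ the factor is at most $e^{-(1+\theta)/2}$. Iteration gives $\EE_ye^{\theta\la\tau}\le CW(y)$.

\textbf{Step 3: Conclusion.} We split according to the sign of $\tau_\delta-\fs$. By \eqref{eq:memory}, the strong Markov property at $\fs$, and Step~2,
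\[
\EE_xe^{\theta\la|\tau_\delta-\fs|}\le1+\frac{\PP_x(\tau_\delta<\fs)}{1-\theta}+C\,\PP_x(\tau_\delta>\fs)+Ch\,\EE_xV(X_\fs).
\]
By (i), \eqref{eq:lyap} and $h\le\eE$, the right side is at most $1+C'\eE$. \qed

\subsection{Proof of Theorem~\ref{thm:lower} and Corollary~\ref{cor:rate}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Proposition~\ref{prop:return} we may assume $x\in B$. Let $M_1$ be a large constant and let $r_1\le r_0$ be small. For $z\in\zZ$ put $r=\max\{a(y(z)),M_1\e\}$.

\textbf{Step 1: A second, small jump causes the exit.} Given $C_2$, we claim that
\begin{equation}\label{eq:second}
\PP_{x'}(\tau_0<\fs)\ge c\bF(r/\e)\qquad\text{whenever }\|x'-y(z)\|\le C_2r .
\end{equation}
By Proposition~\ref{prop:step}(c), with probability at least $1/2$ we have $\fs>2$ and $\|X_t-\Phi^ty(z)\|\le C_3r$ for $t\le2$. For $t\in[1,2]$ the points $y=\Phi^ty(z)$ lie in a regular set, near which $g\asymp1$. They satisfy $a(y)\le C_4r$, because $\Phi^t$ is Lipschitz and preserves $E\setminus\dD$.

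Let $Z_\pm=\{A_0rv:\|v-v_\pm\|<\eta\}$, with $A_0$ large and $\eta$ small. Let $x''\in D$ with $\|x''-y\|\le C_3r$. Suppose that there are $z_+\in Z_+$ and $z_-\in Z_-$ with $x''+g(x'')z_\pm\in\dD$. Put $r'=g(x'')A_0r$, which is at most $1$ for small $r_1$ and $\e$. Then the points $y+r'v_\pm$ lie within distance $C(C_3r+\eta r')$ of $\dD$. For large $A_0$ and small $\eta$, Lemma~\ref{lem:sandwich} gives $a(y)\ge cr'>C_4r$, a contradiction. If $\dD$ is increasing, we use $x''+r'e_1\in\dD$ in place of the jump $z_+$.

So for one of the two signs, every jump in $Z_\pm$ leads from $x''$ out of $\dD$. These jumps are not in $\jJ$, by \eqref{eq:z0}. Their rate is at least $c\bF(r/\e)$, by (S.2) and $r/\e\ge M_1$.

Now either $\PP_{x'}(\tau_0\le2<\fs)\ge1/4$, which implies \eqref{eq:second}, or with probability at least $1/4$ the above event occurs and $\tau_0>2$. In the second case the compensation formula on $[1,2]$ gives \eqref{eq:second}.

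\textbf{Step 2: The first jump.} For large $M_1$, Proposition~\ref{prop:occ} gives
\[
\la\,\EE_x\int_0^{\si^*}\ind\{\|X_t-\phi\|\le M_1\e\}\,dt\ge c .
\]
At such a time a jump $z\in\zZ$ lands within distance $C_2M_1\e\le C_2r$ of $y(z)$, where $C_2$ depends only on $g$ and $R$. Since $\dep(y(z))\le a(y(z))\le r_0$, we have $\|y(z)-\phi\|>2r_0$. So this jump happens at the time $\si$, and $\si<\fs$. The compensation formula, the strong Markov property and \eqref{eq:second} give the theorem, because $\bF(r/\e)\ge c\bF(a(y(z))/\e)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Part (a) follows by computing $\EE[(1\wedge\e\xi)^\beta]$.

For (b), Hypothesis (S.3) provides a bounded set of directions $v$, of positive $\Sigma$-measure, for which the ray $y(sv)$ first leaves $\dD$ at some $s^*(v)\in[c,C]$. For $s<s^*$ we have $y(sv)\in D$ and $a(y(sv))\le C(s^*-s)$. For large $R$ the bound of Theorem~\ref{thm:lower} is therefore at least $c\int_0^c\bF(Cu/\e)\,du\asymp\fr_\e$.
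\end{proof}

\section{Appendix}

\subsection{The estimates (F2) and (F3)}\label{app:energy}

By (D.1), $f'$ is bounded above, and $f(r)r\le\Lambda r^2+C$ for some $\Lambda\in[0,\Lambda_0)$. This gives (F3) in $L^2$, and more precisely $\langle\aA x,x\rangle\le C-c|\nabla x|_2^2$.

In setting (II), integration by parts gives
\[
-\langle\aA x,x''\rangle\le-|x''|_2^2+\sup f'\,|x'|_2^2+|f(0)||x''|_2\le C(1+|x'|_2^2).
\]
Adding $b$ times the $L^2$ estimate gives the first inequality of (F3), for large $b$. For $v=x-y$ we have $-\langle\aA x-\aA y,v''\rangle\le\frac14|f(x)-f(y)|_2^2$, which is at most $C|v|_2^2$ on bounded subsets of $H$.

In setting (III), for large $b$ the function $\tilde f(r)=f(r)+br$ satisfies $|\tilde f(r)|\le(b+\Lambda)|r|+C$ with some $\Lambda<\Lambda_0$. Hence
\[
\langle\aA x,x\rangle_H=-|x|_2^2+\langle(b-\Delta)^{-1}x,\tilde f(x)\rangle\le-\frac{\Lambda_0-\Lambda}{b+\Lambda_0}|x|_2^2+C|x|_2 .
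\]
Similarly $\langle\aA x-\aA y,v\rangle_H\le-\frac12|v|_2^2+C\|v\|^2$.

For $t\in[\frac12,1]$ the Dirichlet heat kernel is comparable to $e_1(\zeta)e_1(\zeta')$ \cite{DS}. With (F1) this gives (F2) in $L^2$. In setting (III) the last inequality gives $\int_0^{1/2}|\Phi^tx-\Phi^ty|_2^2dt\le C\|x-y\|^2$, so we may apply the $L^2$ bound from a suitable time $t\le1/2$.

\subsection{Proof of Lemma~\ref{lem:scalar}}\label{app:scalar}

Let $\beta=\min\{\al/2,1\}$, so that $\int_{\|z\|>1}\|z\|^\beta\nu(dz)<\infty$. Fix $q>2\al+2$ with $q\beta/2\ge2\al$. By \eqref{eq:potter},
\[
\int_{\|z\|\le\Theta}\|z\|^qd\nu\le C\Theta^q\bF(\Theta),\qquad\int_{\|z\|\le\Theta}\|z\|^2d\nu\le C\Theta^{2-\beta},\qquad\int_{1<\|z\|\le\Theta}\|z\|\,d\nu\le C\Theta^{1-\beta}.
\]
We compensate all jumps up to size $\Theta$, at the cost of a drift bounded by the third integral. Kunita's inequality \cite[Theorem 4.4.23]{Ap} states that
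\[
\EE\sup_{t\le T}\Big|\int_0^t\!\!\int J\,d\tilde N\Big|^q\le C\,\EE\Big[\Big(\int_0^T\!\!\int J^2d\nu\,dt\Big)^{q/2}+\int_0^T\!\!\int|J|^qd\nu\,dt\Big].
\]
So the supremum in the lemma has $q$-th moment at most $C\Theta^q(\bF(\Theta)+\Theta^{-q\beta/2})\le C\Theta^q\bF(\Theta)$. Markov's inequality finishes the proof.

\subsection{Proof of \eqref{eq:lyap}}\label{app:lyap}

We apply It\^o's formula to $V(X)$. By (F3) the drift contributes at most $C-2cV$. By (S.1) and Taylor's formula, the compensated jumps contribute at most $C\e^2V$. Since $p<1$,
\[
V(x+G(x,z))\le V(x)(1+C\|z\|^p),
\]
so the remaining jumps contribute at most $C\e^pV$. Thus $V(X_t)-\int_0^t(C-cV(X_s))ds$ is a local supermartingale for small $\e$. This gives the first inequality of \eqref{eq:lyap}, and also $\EE_x\int_0^\fs V(X_t)dt\le C(V(x)+1/\la)$. By the compensation formula,
\[
\EE_xV(X_\fs)\le\int_{\|z\|>z_0}(1+C\|z\|^p)\,\nu_\e(dz)\cdot\EE_x\int_0^\fs V(X_t)\,dt .
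\]
The first factor is at most $Ch$ by Karamata's theorem, since $p<\al$. This gives the second inequality.

\subsection{Verification of the examples}\label{app:ex}

\paragraph{Example~\ref{ex:1}:} In case (b) write $v=\pm\delta_\zeta/e_1(\zeta)$. Then $\Sigma$ has density $e_1(\zeta)^\al$, and $\|v\|\asymp e_1(\zeta)^{-1/2}$. So in both cases
\[
|\langle v,e_1\rangle|\asymp1,\qquad\|v\|\ge c,\qquad\int(\|v\|+\|v\|^\al)\,\Sigma(dv)<\infty .
\]
We treat $v\ge0$; negative directions are symmetric. Put $u(s)=\Phi^1(\phi+sv)$. By (F1) and (F2), $u(s')-u(s)\asymp(s'-s)e_1$ for bounded $0\le s\le s'$, uniformly in $v$. There are two alternatives.

Suppose first that $\phi+se_1\in\dD$ for all $s>0$. By (F2) and order convexity, $\dD$ is increasing. Then $x\mapsto\sup_{x'\le x}\rho(x')$ is admissible, so $\rho$ is increasing and $\rho(\phi+sv)\ge\rho(\phi)$. By (F2) this alternative cannot hold for both signs, since $\dD\ne E$.

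In the other alternative, $s^*=\sup\{s:\phi+sv\in\dD\}$ lies in a fixed interval $[c,C]$. The upper bound follows from $v\ge ce_1$ in case (a), and from $u(s)\ge\phi+cse_1$ for all $s$ in case (b). We claim that
\begin{equation}\label{eq:ray}
\rho(\phi+sv)\ge c(s^*-s)\quad(s\le s^*),\qquad\dist_E(\phi+sv,\dD)\ge c\min\{s-s^*,1\}\quad(s\ge s^*).
\end{equation}
For the first bound apply Lemma~\ref{lem:sandwich} to $(y_-,y,y_+)=(\phi-ce_1,u(s),u(s^*))$ and use Proposition~\ref{prop:geom}(i). For the second apply it to $(\phi,u(s^*),u(s))$, and use that $u(s^*)\notin\dD$ and that $\Phi^1$ is Lipschitz. In particular (S.3) and (S.4) hold.

Let $r$ be small, and let $sv\in\lL(r)$ with $s\|v\|\le c'r^{-1/k}$, where $c'$ is a small constant. A jump $sv$ from a point $x$ with $\|x-\phi\|\le r$ lands within distance $r$ of $\phi+g(x)sv$, and $g(x)=g(\phi)(1+O(r))$. So for some such points $x,x'$,
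\[
\dist_E(\phi+g(x)sv,\dD)\le Cr,\qquad\rho(\phi+g(x')sv)\le Cr(1+s\|v\|)^k .
\]
The last bound is small. This excludes the first alternative. In the second, \eqref{eq:ray} gives $s\asymp1$ and $|g(\phi)s-s^*|\le Cr\|v\|^k$. We integrate over $v$ and add the mass of $\{\|z\|>c'r^{-1/k}\}$. This gives $\mu_0(\lL(r))\le C(r+r^{\al/k})$, and hence the bound on $\om_\e$.

Finally, a ray $\psi+sv$ meets $\pd\dD$ at most twice: the images of three such points under $\Phi^1$ would contradict Lemma~\ref{lem:sandwich}. As $\mu$ is an infinite measure, (S.5) holds. Now \eqref{eq:sharp} follows from Theorem~\ref{thm:main}, Corollary~\ref{cor:rate} and \eqref{eq:memory}.

\paragraph{Example~\ref{ex:2}:} The norm decreases along orbits near $\pd Q$, at a rate bounded below. So (D.3) holds, and $\dep\asymp\dist_H(\cdot,H\setminus D)$ by Proposition~\ref{prop:geom}(i). Every ray leaves $\bar Q$, which gives (S.3). For small $r$ the set $\lL(r)$ is bounded, and for $z\in\lL(r)$ the point $y(z)$ lies within distance $Cr$ of $\pd Q$ or of $\pd\dD$.

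The first condition cuts each ray in an interval of length $O(r)$ away from the origin, so it has $\nu$-mass $O(r)$.

For the second, consider a bounded piece of a line parallel to $e_1$. By Lemma~\ref{lem:sandwich}, three of its points at mutual distances at least $C'r$ cannot all lie within distance $Cr$ of $\pd\dD$, if $C'$ is large. So the second condition cuts each such line in a set of length $O(r)$. We integrate first over the $e_1$-coordinate, which is an independent Gaussian variable. Since $\|z\|>z_0$, Fernique's theorem bounds the $\mathcal N(0,s\Gamma)$-mass by $Crs^{-1/2}e^{-c/s}$. This is integrable against $s^{-1-\al/2}ds$.

Hence $\om_\e(r)\le Cr$, and (S.4) holds. If $g>0$, the same argument shows that $\mu\{z:\psi+g(\psi)z\in\pd\dD\}=0$. Equilibria in $\bar Q$ lie in $Q$ by (D.3), so (S.5) follows.

\end{document}
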